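\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{charter}
\usepackage[round]{natbib}

\newcommand{\ua}{u_a}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}
\newenvironment{result}{\par\medskip\noindent\itshape\ignorespaces}{\par\medskip}

\title{A sharp threshold for cooperation under \\ tax-funded institutions of judgment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

{\small Reputations can support cooperation among strangers when a public institution announces who is in good standing.
Such an institution must be paid for, and its members can be bribed.
Kessinger and Plotkin found the benefit-to-cost ratios at which taxpaying cooperators resist three particular kinds of tax-evading defector.
But when do they resist every strategy, and how much can a better-designed institution achieve?
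Here we derive a closed-form threshold that answers both questions.
Below it, every population that cooperates at all can be invaded, whatever the size, social norms, voting rule, or memory of the institution.
Above it, an explicit institution supports nearly full cooperation and makes every persistent deviation strictly costly.
We also find the threshold for institutions without memory, bound the rate at which large institutions approach the optimum, and determine how much inequality cooperation can tolerate.
Large majority-rule institutions appear nearly ideal when tested against unconditional defectors, yet they are always invaded by occasional ones.}

\section*{Introduction}

People often help strangers who will never return the favor.
The theory of indirect reciprocity explains this by the good reputation that helping earns, which attracts help from others \citep{nowak,ohtsuki}.
The explanation works best when everyone holds the same opinions, and it can fail when judgments are private and noisy \citep{hilbe}.
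One remedy is a panel of observers who vote on each person's standing and publish the verdict \citep{radz}.

Monitoring is costly, so the monitors need an income \citep{sasaki,nakamura}.
\citet{kp}, hereafter KP, proposed that a tax pay their salaries.\footnote{A journal version appeared in 2025. Our comparisons and equation numbers refer to the arXiv version.}
Evaders who are caught lose their good reputation, and judges who are caught taking bribes lose their salary.
The main results of KP are the critical benefit-to-cost ratios for resisting a tax-evading defector who never bribes, always bribes, or bribes when caught (their Eqs.~11, 17, and 21).
These conditions are necessary for stability, but they test only three mutants against one family of institutions.
A mutant could also defect only occasionally, buy only some of the judges, or adapt its behavior to its record.
An institution could respond with weighted votes, random verdicts, or longer punishments.

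In this paper we allow all of these possibilities, while retaining the game, the audits, and the price of a bribe from KP.
We first give the exact stability condition for their institution.
We then prove a bound that no institution can beat, even in a mixed population where some evasion and bribery are tolerated.
Finally, we construct institutions that approach this bound.
The outcome is a necessary and sufficient condition for stable cooperation, up to cases of equality.

Our analysis has several antecedents.
\citet{glynatsi} characterized stability against all action rules under public assessment, in a model without panels, taxes, or bribes.
Salaries as a deterrent to corruption go back to \citet{becker}.
Corruptible supervisors and judges were studied by \citet{tirole}, \citet{milgrom}, and \citet{bond}.
Our bound applies the principle that an undetectable deviation must be unprofitable \citep{rahman}.
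One of our constructions keeps the reward for a better score below the cost of falsifying it, an idea found in \citet{lacker} and \citet{perez}.
The other is a lenient pass--fail test, which \citet{frick} showed to be effective for an agent who has finitely many actions and cannot tamper with the evidence.
Here the agent can tamper, and the price of doing so is financed by the very tax that the institution must enforce.

\section*{Model}

In each round, $N$ individuals meet in pairwise donation games, where helping costs the donor $c>0$ and gives the recipient $b>c$.
Payoffs are averaged over partners, and a donor knows only the recipient's current public reputation.
Like KP, we work in the mean-field limit: population averages are deterministic, and one individual has no effect on them or on tax revenue.
The institution has $Q\ll N$ members.
For each individual, a round has five stages.

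\begin{enumerate}
\item The individual acts as a donor and either pays or evades a tax $t$.
The revenue is divided among the members, in fixed shares, as salaries.
\item An evader is \emph{caught} with probability $\delta\in(0,1]$, in which case the evader and all members know it.
\item Each member assesses the individual as good or bad.
The probability of a good assessment is a known function of the individual's conduct as a donor in this round and of past broadcasts.
It lies in $[\ua,1-\ua]$, where $0<\ua<1/2$ is the error rate.
Given these probabilities, assessments are independent of each other and of stage 2.
This covers any social norm, and members may use different norms.
\item The individual may \emph{buy} any set of members and dictate their reports.
The others truthfully report their assessment and whether the individual was caught.
A member's price is $\beta$ times their salary, where $\beta>0$ is the chance that corruption is exposed (KP, Eq.~15).
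The price $P$ of the whole institution is therefore $N\beta$ times the revenue per head.
\item The institution broadcasts a reputation.
It may use any rule, deterministic or random, based on all reports filed so far about this individual.
\end{enumerate}

Ballots are \emph{secret} if the individual never sees the assessments, and \emph{open} if it sees them before deciding whom to buy.
The bribers of KP make no use of assessments, so they are available in both cases.

Our constructions use equal salaries and the norm Stern Judging, which approves of helping the good and of refusing the bad, and of nothing else.
Each member samples one interaction.
A donor who violates this norm with a fraction $z$ of recipients is then assessed as bad with probability
\begin{equation}
 v=\ua+\lambda z,\qquad \lambda=1-2\ua .
\end{equation}
The institution of KP, which we call a \emph{quorum institution}, is of this kind.
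It broadcasts ``good'' when at least $q$ members report good, $1\le q\le Q$, and none reports evasion.

A strategy is any rule for donating, paying, and bribing.
It may be random and may depend on the individual's whole history.
Its payoff $\Pi$ is the lower limit of its expected average payoff per round.
A population is a mixture of finitely many strategies whose expected benefits, costs, taxes, and bribes have long-run averages.
We write $C$ for its rate of cooperation and $R$ for its tax revenue per head.
When $C>0$, its \emph{tax rate} is
\begin{equation}
 r=\frac{R}{(b-c)C}.
\end{equation}
\emph{Residents} are taxpaying discriminators: they help exactly those who are good, always pay, and never bribe.
For a population of residents, $C$ is the fraction $G$ in good standing, and $r$ is the tax rate of KP.

A population is \emph{uninvadable} if no strategy earns more than its mean payoff.
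Our impossibility results rule out even this weak property, whereas our constructions provide a stronger one.
Let $e\in\{0,1\}$ indicate evasion, and let $\alpha$ be the fraction of members bought.
The deviation rate $d_s$ of strategy $s$ is the upper limit of the expected average of $z+e+\alpha$.
Residents are \emph{strictly stable} if there are $\varepsilon,\eta>0$ such that, whenever their frequency is at least $1-\varepsilon$,
\begin{equation}
 \Pi_s\le\Pi_{\mathrm{resident}}-\eta\,d_s\qquad\text{for every strategy } s.
 \label{eq:strict}
\end{equation}
This allows several mutants to appear together, and it accounts for the cheaper bribes that result from their evasion.

\section*{Results}

We begin with the institution of KP and identify the mutants that their conditions miss.
We then give the threshold over all institutions, and finally consider memory, size, and inequality.
Statements in italics are proved in Methods.
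We write $x^+=\max\{x,0\}$.

\subsection*{Stability of a quorum institution}

A donor with violation rate $z$ who buys $k$ votes without seeing them meets the quorum with probability $F_k(z)$.
Its best return, net of bribes, is $V(z)$, where
\begin{equation}
 F_k(z)=\Pr[\Bin(Q-k,1-\ua-\lambda z)\ge q-k],\qquad
 V(z)=\max_{0\le k\le q}\Big\{bF_k(z)-\frac{kP}{Q}\Big\}.
\end{equation}
Among residents, $G=F_0(0)$, $t=r(b-c)G$, and $P=N\beta t$.

\begin{result}
Let $0<r\le1$ and let ballots be secret. Under a quorum institution, residents are uninvadable if and only if
\begin{equation}
 cz+\max\big\{V(z),\;t+(1-\delta)V(z)+\delta(b-P)^+\big\}\le bG
 \qquad\text{for all } 0\le z\le G.
 \label{eq:quorum}
\end{equation}
For $Q=1$, this amounts to the conditions of KP against defectors (their Eqs.~1, 11, 17, and 21, with ties allowed), together with
\begin{equation}
 \delta b\ge r(b-c),\qquad (\delta N\beta-1)\,t\ge\delta\ua b .
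 \label{eq:single}
\end{equation}
If residents are uninvadable along a sequence with $Q\to\infty$, all parameters other than $q$ being fixed, then
\begin{equation}
 q=(1-\ua)Q-(1+o(1))\sqrt{\ua(1-\ua)\,Q\log Q}.
 \label{eq:q}
\end{equation}
\end{result}

The defectors of KP all have $z=G$.
But a donor with small $z$ is punished only when a single vote is decisive, and so Eq.~\ref{eq:quorum} requires
\begin{equation}
 \frac{c}{\lambda}\le bQ\,\Pr[\Bin(Q-1,\ua)=Q-q]\le\frac{P}{\ua}.
 \label{eq:pivot}
\end{equation}
A vote must matter enough to deter occasional defection, but not so much that it is worth buying.
By Eq.~\ref{eq:q}, every quorum set at a fixed fraction of $Q$ eventually fails.

Even small panels are affected.
Take five incorruptible judges voting by majority, with $\ua=0.02$ and $r\le1/2$.
Eq.~11 of KP gives a critical ratio below $1.0002$.
The left inequality in Eq.~\ref{eq:pivot}, which involves no bribery, requires $b/c>90$.

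\subsection*{Limits on cooperation under any institution}

A defector can buy just enough votes to make its record statistically identical to a cooperator's.
No broadcast rule can then tell the two apart.
This disguise costs at most a fraction $\mu$ of the price of the whole institution, where
\begin{equation}
 \mu=\begin{cases}
 \dfrac{1-2\ua}{1-\ua}&\text{for secret ballots,}\\[2ex]
 1-2\ua&\text{for open ballots.}
 \end{cases}
\end{equation}
If the defector also evades the tax, it must buy everyone when caught.
We therefore define
\begin{equation}
 \nu=\delta+(1-\delta)\mu,\qquad
 \Lambda=\min\{\mu N\beta,\;\nu N\beta-1\},\qquad
 \left(\frac bc\right)^*=1+\frac{1}{r\Lambda}.
 \label{eq:main}
\end{equation}
Our main result has two halves, of which the first is the following.

\begin{result}
Under any institution, an uninvadable population with $C>0$ has $\Lambda>0$ and satisfies
\begin{equation}
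 0<r\le1,\qquad \delta N\beta\ge1,\qquad \frac bc\ge\left(\frac bc\right)^*.
 \label{eq:necessary}
\end{equation}
\end{result}

The population need not consist of residents, so tolerating some evasion or corruption cannot relax these conditions.

The requirement $\delta N\beta\ge1$ comes from a mutant who cooperates as others do, evades the tax, and bribes when caught.
As an example, let $Q=1$, $\ua=0.02$, $\delta=0.2$, $r=0.1$, $N\beta=4$, and $b/c=5$.
Residents resist all the defectors of KP and meet their condition $\delta>r$ against evading discriminators.
But $\delta N\beta=0.8$, so no institution can protect any positive level of cooperation at these audit rates.

\subsection*{Protection against all mutants}

The bound is approached by simple institutions.
A report of evasion triggers a \emph{suspension}: the current broadcast and the next $L-1$ are bad, and reports filed in the meantime are ignored.
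KP use $L=1$.
Outside suspensions, the institution uses either a quorum or a \emph{ramp}.
Under a ramp, an individual with a fraction $x$ of bad reports is declared bad with probability $h(x)/b$, where
\begin{equation}
 h(x)=\min\{b,\;\sigma(x-\ua+\xi)^+\}
 \label{eq:ramp}
\end{equation}
for a slope $\sigma>0$ and a small offset $\xi>0$.
This brings us to the second half of the main result.

\begin{result}
Suppose that
\begin{equation}
 0<r<1,\qquad \delta N\beta>1,\qquad \frac bc>\left(\frac bc\right)^*.
 \label{eq:sufficient}
\end{equation}
Then there is an $L$ such that, for every sufficiently large $Q$, some Stern Judging institution with suspensions of length $L$ makes residents strictly stable at tax rate $r$.
Their rate of cooperation tends to $1$ as $Q\to\infty$.
A ramp works for either kind of ballot, and a quorum works for secret ballots.
\end{result}

Eq.~\ref{eq:main} is thus the exact critical ratio, optimized over all institutions and valid against all mutants.
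For example, take $\ua=0.2$, $\delta=0.5$, $N\beta=20$, and $r=0.2$.
The single judge of KP needs $b/c\ge5/3$.
The optimal threshold is $17/12$ with open ballots and $4/3$ with secret ballots.

When the tax rate can be chosen too, the two halves give the critical rate of institutional auditing,
\begin{equation}
 (N\beta)^*=\max\left\{\frac1\delta,\;\frac{c}{\mu(b-c)},\;\frac{b}{\nu(b-c)}\right\}.
\end{equation}
Above this rate, the supremum of mean payoffs over all institutions and uninvadable populations is $b-c-c/\Lambda$.
Indeed, the mean payoff is at most $(1-r)(b-c)C$, and Eq.~\ref{eq:necessary} gives $r(b-c)\ge c/\Lambda$.
Residents approach the bound as $r(b-c)\downarrow c/\Lambda$ and $Q\to\infty$.

\subsection*{Institutions without memory}

Call an institution \emph{memoryless} if its assessments depend only on an individual's current conduct and its broadcasts only on current reports.
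The institution of KP is memoryless.
A caught evader may now prefer one round of bad standing to a bribe, which adds two conditions:
\begin{equation}
 \delta b>r(b-c),\qquad
 \delta b+(1-\delta)\mu N\beta\,r(b-c)>c+r(b-c).
 \label{eq:memoryless}
\end{equation}

\begin{result}
If Eqs.~\ref{eq:sufficient} and \ref{eq:memoryless} hold, the preceding constructions work with $L=1$.
If either inequality in Eq.~\ref{eq:memoryless} is strictly reversed, a population of residents with $C>0$ can be invaded under every memoryless institution.
\end{result}

With secret ballots, then, the institution of KP is optimal among memoryless institutions for protecting residents, provided it is large and its quorum is properly tuned.

\subsection*{Importance of institution size}

Let $(b/c)^*_Q$ be the infimum of the ratios at which some institution of size $Q$ admits an uninvadable population with $C>0$ and tax rate $r$.

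\begin{result}
Suppose $0<r<1$ and $\delta N\beta>1$. As $Q\to\infty$,
\begin{equation}
 0\le(b/c)^*_Q-(b/c)^*=O\big(\sqrt{(\log Q)/Q}\,\big).
\end{equation}
If also $\delta<1$ and $\delta N\beta(1-\mu)<1$, this difference lies between two positive multiples of $1/\sqrt Q$.
\end{result}

The last condition holds whenever assessment errors are sufficiently rare.
In that regime, no amount of memory can substitute for a large panel.

\subsection*{Unequal populations}

KP ask how much inequality an institution of judgment can withstand.
We answer this for inequality in the volume of exchange, under a proportional tax.
Give individuals weights $w>0$, taking finitely many values, with mean $1$ and maximum $W$.
An individual of weight $w$ has $w$ times the average number of interactions and owes the tax $wt$.
Partners are drawn, and frequencies measured, in proportion to weight.
Everyone faces the same bribe prices, and a mutant is compared with residents of its own weight.

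\begin{result}
For populations of residents, the necessary conditions (Eq.~\ref{eq:necessary}) and the sufficient conditions (Eq.~\ref{eq:sufficient}) hold with $N\beta$ replaced throughout by $N\beta/W$.
\end{result}

Only the top of the distribution matters.
In particular, stability requires $\delta\beta\ge W/N$: the product of the two audit probabilities must be at least the largest individual share of the economy.

\section*{Discussion}

An institution learns about individuals only through reports, and reports can be bought.
It therefore cannot deter a deviation that saves more than it costs to conceal.
Three such deviations (evading, defecting, and doing both) give the bound in Eq.~\ref{eq:necessary}.
Our constructions show that, as long as the tax leaves some surplus, they are the only obstacles.

The results also have implications for design.
Adding judges makes a verdict more accurate, but under majority rule it also makes small lapses nearly free.
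A good quorum tolerates only slightly more bad votes than honest conduct would attract.
Secret ballots help because a briber who cannot see the votes wastes money on judges who would have approved anyway.

Our analysis has limits.
We have not settled the cases of equality, or found the exact value of $(b/c)^*_Q$ for each $Q$.
Strict stability is a local property, and it says nothing about how an institution first arises.
We have also kept the assumptions of KP that members observe independently, that audits are free and never accuse the innocent, and that each bribe has a fixed price.
Extortion by judges, or discounts for groups of bribers, would require a different model.

\bigskip
\begin{small}
\section*{Methods}

We abbreviate $u=\ua$.
We credit the benefit brought by a broadcast to the round in which it is made, which does not alter long-run payoffs.
We use the inequality $\Pr[|\Bin(n,v)-nv|\ge y]\le2\exp(-2y^2/n)$ of \citet{hoeffding}, and the local limit theorem \citep[Section VII.3]{feller}: if $j-un=o(n^{2/3})$, then
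\begin{equation}
 \Pr[\Bin(n,u)=j]\sim\frac{1}{\sqrt{2\pi u(1-u)n}}\exp\left(-\frac{(j-un)^2}{2u(1-u)n}\right).
 \label{eq:llt}
\end{equation}

\paragraph{Quorum institutions.}
Neither the norm nor the quorum refers to a donor's past, so a mutant faces the same problem in every round.
Helping a bad recipient is costly and worsens assessments.
An optimal mutant therefore violates the norm only by refusing good recipients, so that $z\le G$ and it saves $cz$.
When it is not caught, its best return is $V(z)$.
When caught, it must buy all $Q$ members or be declared bad, so its best return is $(b-P)^+$.
Comparison with the resident's benefit $bG$ gives Eq.~\ref{eq:quorum}.

For $Q=1$ we have $G=1-u$ and $V(z)=\max\{b(G-\lambda z),\,b-P\}$.
Every branch of Eq.~\ref{eq:quorum} is affine in $z$, so only $z=0$ and $z=G$ matter.
The branches with $V=b(G-\lambda z)$ give Eq.~\ref{eq:single} at $z=0$, and Eqs.~1, 11, and 21 of KP at $z=G$.
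The branches with $V=b-P$ are at most $cG+t+(b-P)^+$.
If $b\ge P$, this value is attained and gives Eq.~17 of KP.
If $b<P$, it is at most $bG$ because $r\le1$, and their Eq.~17 holds automatically.

For general $Q$, put $\psi_0=\Pr[\Bin(Q-1,u)=Q-q]$.
Then $F_0'(0)=-\lambda Q\psi_0$ and $F_1(0)-F_0(0)=u\psi_0$.
Taking $k=0$ with $z\downarrow0$, and then $k=1$ with $z=0$, gives Eq.~\ref{eq:pivot}.
Since $P\le N\beta r(b-c)$, the product $Q\psi_0$ stays between positive constants as $Q\to\infty$.
Hoeffding's inequality gives $Q-q-uQ=O(\sqrt{Q\log Q})$, and Eq.~\ref{eq:llt} then gives $(Q-q-uQ)^2\sim u(1-u)Q\log Q$.
If $Q-q-uQ$ were negative along a subsequence, then $G\to0$ and hence $P\to0$ along it, contradicting Eq.~\ref{eq:pivot}.
This proves Eq.~\ref{eq:q}.

\paragraph{The cost of a disguise.}
The following is the standard way to turn one Bernoulli variable into another by contamination.
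Let $p=\lambda/(1-u)$.
Suppose a member assesses an individual as good with probability $g'$, and the individual wants this probability to be $g$, where $g,g'\in[u,1-u]$.
If $g\ge g'$, it can override the assessment with ``good'' with probability $\theta=1-(1-g)/(1-g')$.
Otherwise it can override with ``bad'' with probability $\theta=1-g/g'$.
In both cases $\theta\le1-u/(1-u)=p$.

To do this for all members, the individual \emph{marks} each independently with probability $p$, and overrides a marked member with probability $\theta/p$, using that member's $\theta$.
The resulting assessments are independent and have the desired probabilities.
With secret ballots, it pays every overridden member.
With open ballots, it pays only when the override changes the assessment, which has conditional probability at most $1-u$.
Either way, a marked member is paid with probability at most $\mu/p$.
Let $Y$ be the total salary share of the marked members, so that $\E Y=p$.
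Given the marks, the expected cost is at most $(\mu/p)PY$.
Overall it is at most $\mu P$.

\paragraph{The bound for all institutions.}
We define three \emph{imitators}.
Each draws a strategy from the population, according to frequency, and simulates an individual who follows it, called the \emph{double}.
The first imitator donates as its double does but never pays the tax.
The second pays when its double does but never helps.
The third never pays and never helps.
Their rounds are of two kinds.
\begin{enumerate}
\item The imitator is not caught, or it is caught in a round when the double also evades.
In the latter case the double is treated as caught too.
The imitator's assessments serve as those of the double, after a disguise in the case of the second and third imitators.
The imitator then pays whatever bribes the double chooses, and these take precedence over the disguise.
\item The imitator is caught, but the double has paid.
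The imitator draws assessments for the double from the correct distribution and computes the reports that would follow the double's bribes.
It buys all members and has them file those reports.
\end{enumerate}
By induction on rounds, the double's history and the filed reports have the same joint distribution as for a real member of the population.
The same is then true of the broadcasts.
Each imitator therefore receives the population's mean benefit.

The three imitators save $R$, $cC$, and $cC+R$ per round, respectively.
In any round, their expected bribes exceed the double's by at most $\delta P$, $\mu P$, and $\max\{\mu,\nu\}P=\nu P$.
The long-run average of $P$ is $N\beta R$.
An uninvadable population must therefore satisfy
\begin{equation}
 \delta N\beta R\ge R,\qquad \mu N\beta R\ge cC,\qquad \nu N\beta R\ge cC+R.
 \label{eq:three}
\end{equation}
If $C>0$, the second inequality gives $R>0$, and the first gives $\delta N\beta\ge1$.
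The last two give $\Lambda R\ge cC$, so $\Lambda>0$ and $b/c\ge(b/c)^*$.
Finally, an individual who never helps, pays, or bribes earns at least $0$, whereas the mean payoff is at most $(b-c)C-R$.
Thus $r\le1$, which completes the proof of Eq.~\ref{eq:necessary}.

\paragraph{Ramps.}
Fix $P'>0$ and $0<\ell<\min\{b,\mu P'\}$.
We seek broadcast rules under which a resident is good with probability $G\to1$ and, for all large $Q$,
\begin{equation}
 b(G-G')+P'\,\E\alpha\ge\ell z.
 \label{eq:key}
\end{equation}
Here $G'$ is the probability of a good broadcast for an individual who is neither caught nor suspended.
The inequality must hold for every $z\in[0,1]$ and every way of bribing.
A false report of evasion can only lower $G'$, so we may ignore such reports.

Consider Eq.~\ref{eq:ramp} with $\xi=K/\sqrt Q$, where $K\ge1$ and $Q\ge4$, and suppose that
\begin{equation}
 \sigma\lambda\le\mu P',\qquad \sigma(\lambda+2\xi)\le b.
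 \label{eq:slope}
\end{equation}
Changing one report changes $h$ by at most $\sigma/Q$.
With secret ballots, a dictated report differs from the member's assessment with probability at most $1-u$.
In both cases, then, bribery lowers $\E h$ by at most $(\sigma\lambda/\mu)\E\alpha\le P'\E\alpha$.
The left side of Eq.~\ref{eq:key} is therefore at least $H(v)-H(u)$, where $H(v)=\E\,h(\Bin(Q,v)/Q)$ and $v=u+\lambda z$.

The function $h$ is nondecreasing, and it has slope $\sigma$ on $[u-\xi,1-u+\xi]$.
With $X\sim\Bin(Q-1,v)$,
\[
 H'(v)=Q\,\E\big[h((X+1)/Q)-h(X/Q)\big].
\]
For $v\in[u,1-u]$, both arguments of $h$ lie in that interval unless $|X-\E X|>Q\xi-1\ge Q\xi/2$.
Hoeffding's inequality gives $H'(v)\ge\sigma(1-2\exp(-K^2/2))$.
Also $|H(v)-h(v)|\le\sigma/(2\sqrt Q)$, because $h$ is $\sigma$-Lipschitz.
Hence
\begin{equation}
 H(v)-H(u)\ge\max\Big\{\sigma\lambda\big(1-2\exp(-K^2/2)\big)z,\;\;\sigma\lambda z-\frac{\sigma}{\sqrt Q}\Big\},
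 \qquad 1-G=\frac{H(u)}{b}\le\frac{2\xi}{\lambda}.
 \label{eq:rampbounds}
\end{equation}
Now choose $\sigma$ with
\begin{equation}
 \ell<\sigma\lambda<\min\{b,\mu P'\},
 \label{eq:sigma}
\end{equation}
and let $K$ be a large constant.
For large $Q$, Eq.~\ref{eq:slope} holds, Eq.~\ref{eq:key} follows, and $G\to1$.

\paragraph{Tuned quorums.}
We next obtain Eq.~\ref{eq:key} for a quorum with secret ballots.
Choose $\sigma$ as in Eq.~\ref{eq:sigma}, so that $\sigma/2<\sigma(1-u)<P'$.
Let $m=Q-q+1$ be the number of bad reports that condemns an individual, and write
\[
 \Phi(n,y)=\Pr[\Bin(n,y)\ge m],\qquad \psi(n,y)=\Pr[\Bin(n-1,y)=m-1].
\]
Direct calculation gives
\begin{equation}
 \partial_y\Phi=n\psi,\qquad
 \Phi(n,y)-\Phi(n-1,y)=y\,\psi(n,y),\qquad
 \partial_y\log\psi=\frac{m-1-(n-1)y}{y(1-y)}.
 \label{eq:ident}
\end{equation}
Take the least integer $m\ge uQ+1$ for which $\sigma_Q:=bQ\psi(Q,u)\le\sigma$.
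By Hoeffding's inequality, it exists and $m-uQ=O(\sqrt{Q\log Q})$.
By Eq.~\ref{eq:llt}, $(m-uQ)/\sqrt Q\to\infty$, so $G=1-\Phi(Q,u)\to1$.
Replacing $m$ by $m-1$ changes $\psi(Q,u)$ by a factor tending to $1$.
Minimality of $m$ thus implies $\sigma_Q\to\sigma$.

The function $\Phi(Q,\cdot)$ is convex below $(m-1)/(Q-1)$ and concave above it.
This point lies between $u$ and $1-u$ for large $Q$.
It follows that
\begin{equation}
 b[\Phi(Q,y)-\Phi(Q,u)]\ge\sigma_Q(y-u)\qquad\text{for } 0\le y\le1-u.
 \label{eq:tangent}
\end{equation}
On the convex part, this is the tangent inequality at $u$.
At $y=1-u$ it holds for large $Q$, because the left side tends to $b>\sigma\lambda$.
Concavity covers the remaining interval.

A blind briber does best to dictate good reports, and random purchases are averages of fixed ones.
So it suffices to prove, for large $Q$, all $z\in[0,1]$, and all $\alpha=k/Q$, that
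\begin{equation}
 b[\Phi(Q-k,v)-\Phi(Q,u)]+P'\alpha\ge\ell z.
 \label{eq:goal}
\end{equation}
Suppose this fails along a sequence $Q\to\infty$.
Pass to a subsequence on which $(\alpha,z,v)\to(\alpha_0,z_0,v_0)$.
There are three cases.

If $(1-\alpha_0)v_0>u$, then $\Phi(Q-k,v)\to1$, because $m/Q\to u$.
The left side of Eq.~\ref{eq:goal} has lower limit at least $b>\ell$, a contradiction.

If $(1-\alpha_0)v_0\le u$ and $\alpha_0>0$, then $\lambda z_0\le\alpha_0v_0\le\alpha_0(1-u)$, so $z_0\le\alpha_0/\mu$.
The left side has lower limit at least $P'\alpha_0>\ell\alpha_0/\mu\ge\ell z_0$, again a contradiction.

In the remaining case, $\alpha_0=z_0=0$.
By Eq.~\ref{eq:ident}, $\partial_y\log\psi(n,y)=o(Q)$ uniformly for $Q-k\le n\le Q$ and $v-\alpha/2\le y\le v$.
Whenever $y$ and $y-1/(2Q)$ lie in this range, we therefore have
\[
 \Phi(n,y)-\Phi\Big(n,y-\frac1{2Q}\Big)=\Big(\frac12+o(1)\Big)\psi(n,y)\ge y\,\psi(n,y)=\Phi(n,y)-\Phi(n-1,y),
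\]
since $y\to u<1/2$.
Thus $\Phi(n-1,y)\ge\Phi(n,y-1/(2Q))$.
Applying this $k$ times gives $\Phi(Q-k,v)\ge\Phi(Q,v-\alpha/2)$.
By Eq.~\ref{eq:tangent}, the left side of Eq.~\ref{eq:goal} is at least $\sigma_Q\lambda z+(P'-\sigma_Q/2)\alpha$, which is at least $\ell z$ for large $Q$.
This last contradiction proves Eq.~\ref{eq:key}.

\paragraph{Strict stability.}
Put $\tau=r(b-c)$, $P_0=N\beta\tau$, and $\ell_0=\min\{b,\mu P_0\}$.
Let $M_0=P_0$ if long suspensions are allowed, and $M_0=\min\{b,P_0\}$ if $L=1$.
Eq.~\ref{eq:sufficient} gives $b>c+\tau$, $\delta P_0>\tau$, $\mu P_0>c$, and $\nu P_0>c+\tau$.
Together with Eq.~\ref{eq:memoryless} when $L=1$, these imply
\begin{equation}
 \ell_0>c,\qquad \delta M_0>\tau,\qquad \delta M_0+(1-\delta)\ell_0>c+\tau.
 \label{eq:slack}
\end{equation}
(For the last inequality, note that $\ell_0=b$ forces $M_0\ge b$.)
Choose $\ell<\ell_0$ and $M<M_0$ that still satisfy Eq.~\ref{eq:slack}, and then $P'<P_0$ with $\ell<\mu P'$.
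Use a rule satisfying Eq.~\ref{eq:key}, and set $t=\tau G$.
Put $\Pi_0=(1-r)(b-c)/3$ and $D=(L-1)\Pi_0$.
If long suspensions are allowed, choose $L$ so that $D\ge P_0$.

Let residents have frequency at least $1-\varepsilon$.
Under Stern Judging, their probability $G$ of good standing does not depend on the rest of the population.
Subtract from all payoffs the benefit that a bad individual receives.
In any round, a good broadcast is then worth some $\tilde b\in[(1-2\varepsilon)b,b]$, and $P\ge(1-\varepsilon)GP_0$.
Below, we take $\eta$, $\varepsilon$, and $1-G$ sufficiently small, independently of the mutant.
A resident then earns at least $\tilde bG-c-\tau\ge2\Pi_0$ per round.

For bookkeeping, charge the mutant a fine $D$ whenever a suspension begins, and refund $\Pi_0$ in each of the next $L-1$ rounds.
This changes its total payoff over any horizon by at most $D$.
In a refunded round the mutant earns at most $\Pi_0$.
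Its loss relative to a resident is then at least $\Pi_0\ge3\eta\ge\eta(z+e+\alpha)$.

In any other round, condition on the mutant's history and on its choice of $z$ and $e$.
Call its lost benefit, plus its bribes and fine, its \emph{penalty}.
If it is not caught, Eq.~\ref{eq:key} shows that its expected penalty is at least
\[
 \tilde b(G-G')+P\,\E\alpha\ge(1-2\varepsilon)\ell z+(P-P')\E\alpha\ge(1-2\varepsilon)\ell z+\eta\,\E\alpha.
\]
If it is caught, its penalty is at least $P-b(1-G)$ when it buys everyone, and at least $\tilde bG+D$ otherwise.
Both are at least $M+\eta$, and hence at least $M+\eta\alpha$.
The mutant saves at most $cz+\tau e$.
Its expected loss is therefore at least $\eta\,\E\alpha$ plus
\[
 \begin{cases}
 [(1-2\varepsilon)\ell-c]\,z&\text{if } e=0,\\
 \delta M-\tau+[(1-\delta)(1-2\varepsilon)\ell-c]\,z&\text{if } e=1.
 \end{cases}
\]
By Eq.~\ref{eq:slack}, the first expression is at least $\eta z$.
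The second is at least $2\eta$ at $z=0$ and $z=1$, and hence throughout $[0,1]$.
Every round thus has expected loss at least $\eta\,\E(z+e+\alpha)$.
Averaging over rounds proves Eq.~\ref{eq:strict}.

\paragraph{The bound without memory.}
In a population of residents, let the first and third imitators do nothing when caught.
Under a memoryless institution, this has no effect on later rounds, so they forfeit at most $\delta bC$ in benefits per round.
Uninvadability requires $\delta bC\ge t$ and $\delta bC+(1-\delta)\mu N\beta t\ge cC+t$.
Substituting $t=r(b-c)C$ gives Eq.~\ref{eq:memoryless} with weak inequalities.

\paragraph{Institution size.}
For the upper bounds, fix $c$, put $b^*=c\,(b/c)^*$, and let $b=b^*+\gamma\xi$ with $\xi=K/\sqrt Q\to0$.
Then both $\mu P_0-c$ and $\nu P_0-c-\tau$ are at least $\Lambda r\gamma\xi$.
At $b=b^*$ one of them vanishes, so there $\mu P_0\le c+\tau<b$.
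Use the ramp with $\sigma\lambda=\mu P'$ and $P'=(1-2\xi/\lambda)P_0$, and take $D\ge P_0$.
Eq.~\ref{eq:slope} holds for large $Q$, and the actual price $GP_0$ is at least $P'$ by Eq.~\ref{eq:rampbounds}.
Repeat the accounting above with $\varepsilon=0$, using the two lower bounds in Eq.~\ref{eq:rampbounds}.
The mutant's loss is at least
\[
 \begin{cases}
 \big[\mu P_0\big(1-2\exp(-K^2/2)\big)-c-O(\xi)\big]z&\text{if } e=0,\\
 (1-z)(\delta P_0-\tau)+z(\nu P_0-c-\tau)-O(\xi)&\text{if } e=1,
 \end{cases}
\]
with implied constants independent of $\gamma$ once $Q$ is large.
With $K=\sqrt{\log Q}$ and a large constant $\gamma$, both expressions are nonnegative.
If $\delta N\beta(1-\mu)<1$, then $\Lambda=\nu N\beta-1<\mu N\beta$.
In that case $\mu P_0-c$ is bounded away from zero, and a large constant $K$ suffices.

For the lower bound, we improve the third imitator.
It will arrange for its more expensive disguises to fall in rounds when it must buy everyone anyway.
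Let $\delta'=\min\{\delta,1-\delta\}>0$.
When the double pays, the imitator draws its marks after learning whether it was caught.
It uses the joint distribution under which the marks have their original law and
\[
 \Pr[\text{caught}\mid\text{marks}]=\delta+\delta'\big(\mathbf 1_{Y>p}-\Pr[Y>p]\big).
\]
The right side lies in $[0,1]$ and has mean $\delta$, as required.
When caught, the imitator generates the double's assessments by applying the disguise, with these marks, to a simulated set of its own assessments.
The double is not caught in either event, and its assessments keep the correct law.
The expected extra cost is now at most
\[
 \delta P+\frac\mu p\,P\,\E\big[Y\mathbf 1_{\text{not caught}}\big]
 =\Big(\nu-\frac{\mu\delta'}{2p}\,\E|Y-p|\Big)P.
\]
Let $S\ge1/Q$ be the sum of the squared salary shares.
Independence of the marks gives $\E(Y-p)^2=p(1-p)S$ and $\E(Y-p)^4\le2p(1-p)S^2$.
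By H\"older's inequality,
\[
 \E|Y-p|\ge\frac{[\E(Y-p)^2]^{3/2}}{[\E(Y-p)^4]^{1/2}}\ge\frac{p(1-p)}{\sqrt{2Q}}.
\]
When the double evades, the extra cost is at most $\mu P=[\nu-\delta(1-\mu)]P$, as before.
So $\nu$ in Eq.~\ref{eq:three} can be replaced by $\nu-\gamma'/\sqrt Q$, where $\gamma'=\min\{\delta(1-\mu),\,\mu\delta'(1-p)/\sqrt8\}$.
When $\Lambda=\nu N\beta-1$, this gives
\[
 (b/c)^*_Q-(b/c)^*\ge\frac{N\beta\gamma'}{r\Lambda^2\sqrt Q}.
\]

\paragraph{Unequal populations.}
Every resident helps the same weighted fraction $C$ of its partners, and revenue per head is $t$.
The three imitators of a resident of weight $W$ save $Wt$, $WcC$, and $W(cC+t)$.
Their extra costs remain at most $\delta P$, $\mu P$, and $\nu P$.
This gives Eq.~\ref{eq:three} with $N\beta/W$ in place of $N\beta$, and $r\le1$ follows as before.
Conversely, dividing the payoffs of weight $w$ by $w$ gives the original problem with price $P/w\ge P/W$.
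The proof of strict stability uses only a lower bound on the price.
The institution constructed for $N\beta/W$ therefore works for all weights at once.

\end{small}
\end{document}
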